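\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bE}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\nor}{\trianglelefteq}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}

\title{Overgroups of $\pi$-Hall subgroups have boundedly many classes of maximal $\pi$-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\pi$ be a set of primes, and let $k_\pi(G)$ be the number of conjugacy classes of maximal $\pi$-subgroups of a finite group $G$. Let $M\le G$ contain a $\pi$-Hall subgroup of $G$. Manzaeva, Revin and Vdovin proved that $k_\pi(G)=1$ implies $k_\pi(M)=1$. We prove that $k_\pi(M)\le 3^{k_\pi(G)-1}$ if $2\notin\pi$. This bound is attained for every value of $k_\pi(G)$, and it fails for $\pi=\{2,5\}$. For every finite set $\pi$ we also prove that $k_\pi(M)\le k_\pi(G)^{c}$, where $c$ depends only on $\pi$.
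\end{abstract}

\section{Introduction}

Let $G$ be a finite group and $\pi$ a set of primes. As usual, $\pi'$ is the complement of $\pi$, and $\pi(n)$ and $\pi(G)$ are the sets of prime divisors of $n$ and $|G|$. A {\em $\pi$-Hall subgroup} is a $\pi$-subgroup whose index has no prime divisors in $\pi$. Let $k_\pi(G)$ be the number of conjugacy classes of maximal $\pi$-subgroups of $G$. In the terminology of \cite{Hall}, $G\in\E_\pi$ means that $G$ has a $\pi$-Hall subgroup, and $G\in\D_\pi$ means that $k_\pi(G)=1$.

Manzaeva, Revin and Vdovin \cite{MRV} solved Problem 17.44(b) of \cite{Kour} by showing that $\D_\pi$ passes to overgroups of $\pi$-Hall subgroups. Their theorem is the first case of the following question.

\medskip\noindent{\bf Problem 1.} Let $M$ be an overgroup of a $\pi$-Hall subgroup of an arbitrary finite group $G$. How large can $k_\pi(M)$ be, given $k_\pi(G)$?

\medskip
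We answer this exactly for odd primes, and give a polynomial bound for each finite set of primes.

\begin{thm}[Main theorem]\label{main}
Let $H$ be a $\pi$-Hall subgroup of a finite group $G$, and let $H\le M\le G$.
\begin{enumerate}[\rm(a)]
\item If $2\notin\pi$, then $k_\pi(M)\le 3^{k_\pi(G)-1}$.
\item If $\pi$ is finite, then $k_\pi(M)\le k_\pi(G)^{c}$ for a constant $c$ depending only on~$\pi$.
\end{enumerate}
\end{thm}

Since $\pi$ may be replaced by $\pi\cap\pi(G)$, the case $k_\pi(G)=1$ is the theorem of \cite{MRV} for all $\pi$. Neither the bound nor the hypothesis in (a) can be improved.

\begin{thm}\label{sharp}
{\rm(a)} For every $k\ge1$ there are $\pi$, $G$, $M$ as in Theorem~{\rm\ref{main}(a)} with $k_\pi(G)=k$ and $k_\pi(M)=3^{k-1}$.

{\rm(b)} For $\pi=\{2,5\}$ there are $G$, $M$ as in Theorem~{\rm\ref{main}} with $k_\pi(G)=2$ and $k_\pi(M)=4$.
\end{thm}

In particular, the exponent in Theorem~\ref{main}(b) has to depend on $\pi$. For $2\in\pi$ we do not obtain a bound independent of $\pi$; that case of Problem~1 remains open.

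The theorem of \cite{MRV} completed the work in \cite{VMR,Man}. Guo, Revin and Vdovin \cite{GRV} extended it to complete classes of groups, again assuming that there is one class of maximal subgroups of the given kind. The behaviour of $k_\pi$ under homomorphisms is studied in \cite{GRV,GR}. We know of no earlier bound for overgroups when $k_\pi(G)>1$. Our proof uses the theorem of \cite{MRV}, Wielandt's submaximal subgroups \cite{Wie}, and the classification of finite simple groups. In each chief factor we compare the number of classes it adds to $k_\pi(G)$ with the factor by which it can multiply $k_\pi(M)$.

\section{Notation and preliminary results}

Algebraic groups are printed in bold, and all other groups are finite. We write $k$ for $k_\pi$, and ``Hall'' means ``$\pi$-Hall''. A group is {\em $r$-nilpotent} if it has a normal $r$-complement. Signs $+$ and $-$ distinguish untwisted and twisted groups, as in $\PSL_n^\eta(q)$ and $E_6^\eta(q)$. Standard facts on groups of Lie type are taken from \cite{GLS}. Recall that Hall subgroups pass to normal subgroups and quotients, and that $\pi$-subgroups of quotients lift to $\pi$-subgroups.

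\begin{lem}\label{known}
Let $A\nor G$.
\begin{enumerate}[\rm(a)]
\item $G\in\D_\pi$ if and only if $A,G/A\in\D_\pi$ {\rm\cite[Theorem 7.7]{RV06}}.
\item An overgroup of a Hall subgroup in a $\D_\pi$-group is a $\D_\pi$-group {\rm\cite{MRV}}.
\item If $2\notin\pi$, the Hall subgroups of $G$ are conjugate {\rm\cite{Gr87}}. A group with a nilpotent Hall subgroup lies in $\D_\pi$ {\rm(Wielandt; see \cite{Surv})}.
\item If $G\in\E_\pi$, then $G=AN_G(V)$ for some Hall subgroup $V$ of $A$ {\rm\cite{RV14}}.
\item If $K$ is a maximal $\pi$-subgroup of $G$, then $N_A(K\cap A)/(K\cap A)$ is a $\pi'$-group {\rm(Wielandt--Hartley; see \cite[Theorem 1]{RSV})}.
\end{enumerate}
\end{lem}

By (a), every group $L$ has a largest normal $\D_\pi$-subgroup $D(L)$, and $D(L/D(L))=1$. We call $U\le L$ {\em submaximal} if $U=K\cap L$, where $L\nor KL$ and $K$ is a maximal $\pi$-subgroup of $KL$. Let $s(L)$ be the number of conjugacy classes of submaximal subgroups of $L$. If $L$ lies in a simple group $S$, then $s_S(L)$ counts only the classes that arise with $K\le\Aut(S)$. Thus $s_S(L)\le s(L)$ and $s_S(S)=s(S)$. The next lemma follows Wielandt's methods.

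\begin{lem}\label{sub}
Let $U=K\cap L$ be submaximal, and let $A\le L$ be $K$-invariant.
\begin{enumerate}[\rm(a)]
\item $U$ contains all $K$-invariant $\pi$-subgroups of $L$. The subgroup $U\cap A$ is submaximal in $A$, and is Hall in $A$ if $A\in\D_\pi$.
\item For a normal $\D_\pi$-subgroup $B$ of a group $G$, the map $G\to G/B$ induces a bijection on the classes of maximal $\pi$-subgroups. If $A\nor L$ and $A\in\D_\pi$, then $UA/A$ is submaximal in $L/A$ and determines $U$ up to conjugacy.
\item If $K$ permutes the factors of $A=A_1\times\dots\times A_j$, then $U\cap A=\prod(U\cap A_i)$, and $N_K(A_i)$ is a maximal $\pi$-subgroup of $N_K(A_i)A_i$.
\item Let $L/D(L)$ have socle $T_1\times\dots\times T_j$, with quotient $L^*$. Let $\omega$ be the number of $L$-orbits on tuples of classes of submaximal subgroups of the $T_i$. If $L^*$ is $\pi$-separable, then $s(L)\le\omega$. In general $s(L)\le 2^{j!}\omega$.
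\end{enumerate}
\end{lem}

\begin{proof}
(a) Use the maximality of $K$, and Lemma~\ref{known}(a) for $KA$.

(b) Preimages of $\pi$-subgroups of $G/B$ lie in $\D_\pi$. So the maximal $\pi$-subgroups of $G$ are the Hall subgroups of the preimages of those of $G/B$. Applying this to $KL$ and noting that $KA\cap L=UA$ gives the second assertion.

(c) The product of the projections of $U\cap A$ is $K$-invariant. An $N_K(A_i)$-invariant $\pi$-subgroup of $A_i$ generates a $\pi$-group together with its $K$-conjugates. Now apply (a).

(d) By (b) we may assume $D(L)=1$. Let $A$ be the socle. By (c) there are at most $\omega$ choices for $V=U\cap A$ up to conjugacy. The group $N_A(V)$ is $\pi$-separable by Lemma~\ref{known}(e). By (a) and (b), $U$ is determined up to conjugacy by a submaximal subgroup of $Y=N_L(V)/N_A(V)\le L^*$. If $Y$ is $\pi$-separable, then $s(Y)=1$. In general the Schreier property gives $|Y:D(Y)|\le j!$, so $s(Y)\le2^{j!}$.
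\end{proof}

\begin{lem}\label{upper}
Let $H\le M\le G$ with $H$ Hall, and let $N=S_1\times\dots\times S_m$ be a nonabelian minimal normal subgroup of $G$. Put $L_i=M\cap S_i$ and $L=\prod L_i$. Let $\Lambda_i$ be the set of $L_i$-classes of subgroups $K\cap L_i$, where $K$ is a maximal $\pi$-subgroup of $M$. Put $\Lambda=\prod\Lambda_i$. If every maximal $\pi$-subgroup of $M/L$ has at most $\omega$ orbits on $\Lambda$, then $k(M)\le\omega\,k(MN/N)$. In particular,
$$k(M)\le k(MN/N)\prod_{i=1}^m s_{S_i}(L_i).$$
\end{lem}

\begin{proof}
Since $H\cap N\le L$, the group $(M\cap N)/L$ is a $\pi'$-group, so $k(M/L)=k(MN/N)$. Let $K$ be a maximal $\pi$-subgroup of $M$. By Lemma~\ref{sub}(c), the class of $V=K\cap L$ is an element $\lambda\in\Lambda$, and $|\Lambda_i|\le s_{S_i}(L_i)$.

As $N_L(V)$ is $\pi$-separable, $KL/L$ is a maximal $\pi$-subgroup of $N_M(V)L/L$, the stabilizer of $\lambda$. After conjugation, $KL/L$ lies in one of $k(M/L)$ fixed maximal $\pi$-subgroups $\bar K$ of $M/L$. It then equals the stabilizer $\bar K_\lambda$. Finally, $K$ is a Hall subgroup of the $\pi$-separable group $N_{KL}(V)$. So $\bar K$ and the $\bar K$-orbit of $\lambda$ determine $K$ up to conjugacy.
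\end{proof}

\begin{lem}\label{lower}
Let $N\nor G$, let $V$ be a maximal $\pi$-subgroup of $N$, and let $G_V$ be the stabilizer of its $N$-class. The maximal $\pi$-subgroups of $G$ that meet $N$ in a $G$-conjugate of $V$ form exactly $k(G_V/N)$ classes.
\end{lem}

\begin{proof}
Those meeting $N$ in $V$ are the maximal $\pi$-subgroups of $N_G(V)$. Two of them are conjugate in $G$ only if they are conjugate in $N_G(V)$. Now $N_N(V)$ is $\pi$-separable and $N_G(V)/N_N(V)\simeq G_V/N$, so Lemma~\ref{sub}(b) applies.
\end{proof}

In Lemmas \ref{list}--\ref{typeC} we assume $2\notin\pi$.

\begin{lem}[{see \cite[Lemmas 7, 9--11]{MRV}, \cite{Gr86}}]\label{list}
Let $S\in\E_\pi\setminus\D_\pi$ be simple. Put $r=\min(\pi\cap\pi(S))$ and $\tau=(\pi\cap\pi(S))\setminus\{r\}$. Then $S$ has one of the following types, where $q$ is a power of the characteristic $p$.
\begin{itemize}
\item[\rm(O)] $S=O'N$, $\pi\cap\pi(S)=\{3,5\}$, and a Hall subgroup is not $3$-nilpotent.
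\item[\rm(A)] $S$ is of Lie type, $p\in\pi$, and $p$ divides the order of the Weyl group $W$. The other primes in $\pi\cap\pi(S)$ divide $q-1$ and do not divide $|W|$. A Hall subgroup lies in a Borel subgroup.
\item[\rm(B)] $S=\PSL_n^\eta(q)$, $p\notin\pi$, $\eta q$ has order $r-1$ modulo $r$, and $(q^{r-1}-1)_r=r$. Moreover $n=dr+e$ with $d\ge1$, $e\ge0$, $d+e<r-1$, and every prime in $\tau$ divides $q-\eta$ and exceeds $n$.
\item[\rm(C)] $S$ is $F_4(q)$, $E_6^\pm(q)$, $E_7(q)$ or $E_8(q)$, $p\notin\pi$, and $\pi\cap\pi(S)\subseteq\pi(q-\eps)$ for some $\eps=\pm1$. Either $r=3$ and $13\in\tau$, or $S=E_8(q)$, $r=5$ and $31\in\tau$.
\end{itemize}
In types {\rm(B)} and {\rm(C)} a Hall subgroup has an abelian normal $r$-complement.
\end{lem}

In (C) we allow both values of $\eps$ for both forms of $E_6$. This deliberately enlarges the list in \cite{MRV}, since both forms contain $F_4(q)$. We also record a consequence:
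\begin{equation}\label{fac}
\parbox{0.85\textwidth}{\em if $S$ has type {\rm(B)} or {\rm(C)} and $L\le S$ contains a Hall subgroup, then each composition factor of $L$ outside $\D_\pi$ has type {\rm(B)} or {\rm(C)}, with the same $r$.}
\end{equation}
Indeed, a Hall subgroup of such a factor is not nilpotent and has an abelian normal $r$-complement. This excludes (O). It also excludes (A), where the Sylow $p$-subgroup is nonabelian and normal in the Hall subgroup.

Let $S$ have type (A), with Borel subgroup $VC$, where $V$ is unipotent and $C$ is a Cartan subgroup. Let $T$ be the Hall subgroup of $C$, so that $VT$ is Hall in $S$. For a set $I$ of nodes of the diagram of the $BN$-pair, let $P_I$ be the standard parabolic subgroup and $V_I=O_p(P_I)$. Let $N_I=C.W_I$ be the corresponding monomial subgroup. Then $V_IN_I\in\D_\pi$, and we fix a Hall subgroup $U_I$ of it. Call $I$ {\em elliptic} if a Sylow $p$-subgroup of $W_I$ lies in no proper parabolic subgroup of $W_I$.

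\begin{lem}\label{typeA}
Let $S$ have type {\rm(A)}, and let $VT\le L\le S$.
\begin{enumerate}[\rm(a)]
\item Every class counted by $s_S(L)$ contains some $U_I$, where either $I$ is elliptic, or $S=D_4(q)$ and $I$ is invariant under triality.
\item The $U_I$ with $I$ elliptic represent, without repetition, the classes of maximal $\pi$-subgroups of $S$. The group $\Aut(S)$ acts on these classes through symmetries of the diagram.
\end{enumerate}
\end{lem}

\begin{proof}
The order of $T$ is divisible by an odd prime dividing $q-1$. So $T$ has no nontrivial fixed points on any root subgroup, and $C_V(T)=1$. By the Bruhat decomposition, $T$ fixes exactly the chambers of the standard apartment. Hence its normalizer in the standard Levi subgroup of $P_I$ is $N_I$.

(a) Again by the Bruhat decomposition, $L_0=\langle V^L\rangle$ is generated by $V$ and some of its monomial conjugates. So $C$ normalizes $L_0$, and $P=L_0C$ is parabolic. The Frattini argument gives $P=N_S(L_0)$. Thus $L$ is normal of $\pi'$-index in $P=LC$.

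Let $U=K\cap L$ be submaximal with $K\le\Aut(S)$. Then $K$ normalizes $P$, and $U=K\cap P$ is submaximal in $P$. Take a minimal $K$-invariant parabolic subgroup of $P$. After conjugation in $L$ it is some $P_I$, and $V_I\le U\le P_I$. The Borel--Tits theorem and minimality give $O_p(U)=V_I$.

Work in $P_I/V_I$. The Fitting subgroup $A$ of the solvable group $U/V_I$ is a $p'$-group. By Lemma~\ref{known}(c) we may assume $A\le T$. Since $A$ is self-centralizing in $U/V_I$, it is submaximal in its centralizer in $P_I/V_I$. Lemma~\ref{known}(e) now gives $A=T$. By Lemma~\ref{sub}(a), $U$ is Hall in $V_IN_I$. All conjugations can be made in $L$, because $P_I=C(L\cap P_I)$. So $U$ is $L$-conjugate to $U_I$.

The group $K$ acts on the Coxeter complex of parabolic subgroups of $P_I$ containing $V_IT$. If it preserves types, it acts as a $p$-subgroup of $W_I$. It fixes no proper parabolic subgroup of $P_I$, so $I$ is elliptic. If it does not preserve types, it induces triality, since $|K|$ is odd.

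(b) By the proof of (a), every maximal $\pi$-subgroup is conjugate to some $U_I$ with $I$ elliptic. Conversely, let $I$ be elliptic and let $U\ge U_I$ be a maximal $\pi$-subgroup. By (a), $U$ lies in a parabolic subgroup $P'$ with $O_p(P')=O_p(U)$, and $TO_p(U)\nor U$. The parabolic subgroup $(P'\cap P_I)V_I$ contains $U_I$, so it equals $P_I$. As $V_I\le P'$, we get $P_I\le P'$. Also $V_I=[V_I,T]\le O_p(U)=O_p(P')$. Hence $P'=P_I$, and $|U|=|U_I|$. The remaining assertions follow from $P_I=N_S(O_p(U_I))$.
\end{proof}

\begin{lem}\label{typeB}
Let $S$ have type {\rm(B)}. All its $\pi$-subgroups are $r$-nilpotent, $s(S)=k(S)=d+1$, and these classes are $\Aut(S)$-invariant. If $L\le S$ contains a Hall subgroup, then $s(L)\le2^d$.
\end{lem}

\begin{proof}
Since $\gcd(n,q-\eta)$ is a $\pi'$-number, we may lift subgroups and automorphisms to $G=\GL_n^\eta(q)$. Its Sylow $r$-subgroups are elementary abelian of order $r^d$. A $\tau$-element normalizing an $r$-subgroup permutes at most $n$ weight spaces, so it fixes them all and centralizes that subgroup. By Frobenius' theorem every $\pi$-subgroup is $r$-nilpotent.

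Let $U=K\cap G$ be submaximal and $A=O_\tau(U)$. Then $A$ is diagonalizable, and $C=C_G(A)$ is the product of the groups $\GL_{n_i}^\eta(q)$ on its eigenspaces. The subgroup $U\cap C=A\times R_0$ is submaximal in $C$. By Lemma~\ref{known}(e), $R_0$ is a Sylow $r$-subgroup of $C$. So each eigenspace is a sum of irreducible $R_0$-blocks of dimension $r-1$ and fixed lines, the sum being orthogonal if $\eta=-$. The $\tau$-elements that are scalar on all these summands centralize $AR_0$, so they lie in $A$ by Lemma~\ref{known}(e). Thus each eigenspace is one summand.

Hence $C_G(AR_0)$ is a $K$-invariant maximal torus $T_j$ with $j$ blocks of dimension $r-1$ and $n-j(r-1)$ lines, where $0\le j\le d$. Its normalizer is an extension of $T_j$ by a subgroup of $\Sym_n$, and so lies in $\D_\pi$. Therefore $U$ is conjugate to a Hall subgroup $U_j$ of $N_G(T_j)$. Since $T_j$ has all determinants, the class does not split in $S$.

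We now compare ranks, as in \cite[Step 2]{MRV}. Each $U_j$ contains a Sylow $r$-subgroup of $G$. For $t\in\tau$, the $t$-rank of $U_j$ is $n-j(r-2)$, while the centralizer in $U_j$ of a Sylow $r$-subgroup has $t$-rank $d+e+j$. So $U_j$ embeds in $U_i$ only if $i=j$. This proves the assertions about $S$.

By \eqref{fac}, and since type (C) has nonabelian Sylow $r$-subgroups, the simple factors of the socle of $L/D(L)$ have type (B). Their parameters $d_i$ satisfy $\sum d_i\le d$, by comparison of $r$-parts. There are fewer than $r$ of them, so the quotient by the socle is $\pi$-separable. Lemma~\ref{sub}(d) gives $s(L)\le\prod(d_i+1)\le2^d$.
\end{proof}

For type (C), let $(r,t)=(3,13)$ or $(5,31)$. Consider the standard chain $\mathbf F_4<\bE_6<\bE_7<\bE_8$ of simply connected groups in characteristic $p\ne r,t$. We use four known facts.
\begin{enumerate}[(i)]
\item The Jordan subgroup $J\simeq r^3$, of $\mathbf F_4$ if $r=3$ and of $\bE_8$ if $r=5$, is self-centralizing there and has normalizer $J.\SL_3(r)$. For $r=3$ and $Z=Z(\bE_6)$, the subgroup $JZ$ is self-centralizing in $\bE_6$. Its normalizer is $Q.\SL_3(3)$, where $Q/Z$ is special of order $3^6$ with centre $JZ/Z$ \cite{CLSS,Gri}.
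\item A finite solvable subgroup of order divisible by $t$ in a member of the chain lies in a proper closed subgroup of positive dimension, or is conjugate into one of the normalizers in (i) or into $2^{5+10}.\SL_5(2)<\bE_8$ \cite{Bor,LS98}.
\item A maximal closed subgroup of positive dimension is parabolic, or is reductive with component group of order prime to $t$. These reductive subgroups and the proper Levi subgroups have at most one component of type $F_4$, $E_6$ or $E_7$. For $p\ne3$ that component is conjugate to a member of the chain \cite{LS04}.
\item (It\^o) A solvable linear group of order prime to the characteristic has a normal Sylow $u$-subgroup if its irreducible constituents have degree less than $u-1$ \cite[Theorem 14.6]{Isa}.
\end{enumerate}
It follows from (i) that $Q/JZ$ is dual to $JZ/Z$, that $Q'=JZ$, and that $C_{\bE_6}(Q)=Z(Q)=Z$. Also $Q=[Q,y]$ for an element $y$ of order $13$ in the normalizer.

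\begin{lem}\label{alg}
Let $\bG$ be a member of the chain. Let a finite abelian $t$-group $A\le\bG$ normalize a finite $r$-group $X=[X,A]\ne1$ in $\bG$. Then $|A:C_A(X)|=t$, and $X$ is conjugate in $\bG$ to $J$ or, if $r=3$, possibly to $Q$.
\end{lem}

\begin{proof}
We use induction on $\dim\bG$. Suppose $XA$ lies in a proper closed subgroup of positive dimension. It is a $p'$-group generated by $t$-elements, so it lies in one of the connected reductive subgroups in (iii).

An odd order subgroup of a classical group of rank at most $8$, or of $G_2$, has irreducible constituents of degree at most $9$ on the natural module. Indeed, in a self-dual module the nontrivial constituents come in dual pairs. By (iv), $X$ centralizes all components of these types. Since $X=[X,A]$, it lies in the remaining component. There $A$ acts as a $t$-subgroup of that component, and induction applies.

Otherwise (ii) applies. The group $2^{5+10}.\SL_5(2)$ contains no such $XA$. So $XA\le O.\SL_3(r)$, where $O=J$ or $Q$, and $|A|=t$. An element of order $t$ normalizes no nontrivial $r$-subgroup of $\SL_3(r)$, whence $X\le O$. As $A$ is irreducible on $JZ/Z$ and $Q/JZ$, either $X$ is conjugate to $J$, or $X=Q$.
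\end{proof}

\begin{lem}\label{typeC}
Let $S$ have type {\rm(C)}, and let $L\le S$ contain a Hall subgroup.
\begin{enumerate}[\rm(a)]
\item Every $r$-nilpotent $\pi$-subgroup of $L$ lies in a Hall subgroup of $L$. The only $r$-nilpotent class counted by $s_S(L)$ is the Hall class.
\item If $S\ne E_6^\eps(q)$, then $s(S)\le3$. If $S=E_6^\eps(q)$, then $s(S)=k(S)=4$, and diagonal automorphisms permute the three non-Hall classes cyclically. In that case every $\pi$-subgroup that is not $3$-nilpotent lies in a unique maximal $\pi$-subgroup.
\item $s_S(L)\le4$, and $s_S(L)\le3$ if $S\ne E_6^\eps(q)$.
\end{enumerate}
\end{lem}

\begin{proof}
We replace $S$ by $\bG^F$, with $\bG$ simply connected and $F$ a Frobenius map, and we replace $L$ by its preimage. Automorphisms of $S$ lift, and the assertions are unaffected. Let $T\rtimes R\le L$ be a Hall subgroup, with $R$ a Sylow $r$-subgroup.

(a) The group $T$ is the $\tau$-part of a Sylow torus $\mathbf S$ of order $(q-\eps)^l$, and $\mathbf S$ may be chosen $R$-invariant \cite{VR02}. Here $l$ is the rank of $\bG$, except that $l=4$ for $E_6^{-\eps}(q)$. By \cite[Theorems 4.10.2 and 4.10.3]{GLS}, the $r$-torsion subgroup $E$ of $\mathbf S$ is the only elementary abelian subgroup of its order in $R$. No root is trivial on $E$; for $E_6^{-\eps}(q)$, note that roots restrict to roots of $F_4$. So $C_\bG(E)^\circ$ is a maximal torus. Hence $T\nor N_L(E)$, and $N_L(E)$ is a $\D_\pi$-group containing $TR$.

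Let $U\le L$ be an $r$-nilpotent $\pi$-subgroup. We may assume $A=O_\tau(U)\le T$. A Sylow $r$-subgroup of $U$ normalizes a Sylow $r$-subgroup of $C_L(A)$. The latter contains exactly one conjugate $E^c$ of $E$, and $c$ can be taken in $C_L(A)$. So $U\le N_L(E^c)$, which proves the first assertion.

If $U=K\cap L$ is submaximal, then $U\cap C_L(A)=A\times R_0$, and $R_0$ is Sylow in $C_L(A)$ by Lemma~\ref{known}(e). So $K$ normalizes the conjugate $E^c$ lying in $R_0$, and $U$ is Hall by Lemma~\ref{sub}(a).

(b) For a $\pi$-subgroup $U$, let $X(U)$ be the smallest normal subgroup with $r$-nilpotent quotient. A $\tau$-Hall subgroup $A$ of the solvable group $U$ is abelian. So $O_r(U)A\nor U$ and $X(U)=[O_r(U),A]$. For $u\in\tau\setminus\{t\}$, Lemma~\ref{list} gives $S\in\D_{\{r,u\}}$, so the $u$-elements of $A$ centralize $X(U)$. Thus Lemma~\ref{alg} describes $X(U)$ whenever it is nontrivial, and then $|A:C_A(X(U))|=t$.

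{\em Suppose $\bG=\mathbf F_4$, or $\bG=\bE_6$, or $r=5$.} Put $Z=Z(\bG)$ and $\mathcal N=N_\bG(JZ)=O.\SL_3(r)$. If $X(U)\ne1$, choose the notation so that $U\le\mathcal N$ and $U$ contains $Y=J\langle y\rangle$, with $|y|=t$. By Lemma~\ref{alg}, every $\pi$-subgroup of $S$ containing $Y$ normalizes $JZ$. Its image in $\SL_3(r)$ has odd order, so it lies in the normalizer $t{:}3$ of $\langle y\rangle$. Therefore $Y$, and hence $U$, lies in a unique maximal $\pi$-subgroup of $S$. If $U$ is submaximal, it equals that subgroup by Lemma~\ref{sub}(a).

All subgroups such as $Y$ are conjugate in $\bG$, and $C_\bG(Y)=Z$. If $Y$ and $Y^g$ lie in $\bG^F$, then $F(g)g^{-1}\in Z$. So inner-diagonal automorphisms are transitive on these subgroups, and $s(S)\le1+|Z^F|$.

Let $|Z^F|=3$, that is, $S=E_6^\eps(q)$. Then $F$ centralizes $JZ$ and $y$, so $[\mathcal N,F]\le JZ$. The $\langle y\rangle$-module $J$ is not self-dual, since $-1$ is not a power of $3$ modulo $13$. So the commutator map with $F$ from $Q/JZ$ to $JZ/Z$ is trivial. As $Q=[Q,y]$, it follows that $F$ centralizes $Q$. Hence $[\mathcal N,F]\le Z$, and $F$ centralizes the perfect group $\mathcal N$. Thus
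\begin{equation}\label{three}
N_\bG(Q)=\mathcal N\le\bG^F.
\end{equation}
Consequently a non-inner diagonal automorphism moves the class of $Q$. This gives exactly three non-Hall classes, of shape $Q.(13{:}3)$.

{\em Suppose $r=3$ and $\bG=\bE_7$ or $\bE_8$.} The groups $\SL_2(q)$, $\SL_3^\eps(q)$, $G_2(q)$ and $E_6^\eps(q)$ have Hall subgroups inside the normalizers of their $(q-\eps)$-tori. The first three lie in $\D_\pi$ by Lemma~\ref{list}.

Let $U=K\cap S$ be submaximal with $X(U)\ne1$. We claim that $K$ normalizes a subgroup $\langle z\rangle\le U$ that is $\bG$-conjugate to $Z(\bE_6)$. If $X(U)=Q$, take its centre. Let $X(U)=J$. As an $\mathbf F_4$-module, the Lie algebra of $\bG$ has character $\chi_{52}+3\chi_{26}+3$ or $\chi_{52}+7\chi_{26}+14$. Nonidentity elements of $J$ have traces $-2$ and $-1$ on the modules of dimensions $52$ and $26$, so $J$ has no fixed vectors there. Hence $\mathbf C=C_\bG(J)^\circ$ is $C_\bG(\mathbf F_4)^\circ$, of type $A_1$ or $G_2$. By Lemma~\ref{sub}(a), $U\cap\mathbf C^F$ is Hall in $\mathbf C^F$. Its centre has a unique subgroup of order $3$, which is conjugate to $Z(\bE_6)$. The claim follows.

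Now $C_\bG(z)=\bE\mathbf A$ is connected, where $\bE$ has type $E_6$ and $\mathbf A\ni z$ is a one-dimensional torus or $\SL_3$. So these subgroups $\langle z\rangle$ form one $S$-class. By Lang's theorem $C_S(z)/\mathbf A^F$ is the full inner-diagonal group of $E_6^\eps(q)$. Since $\mathbf A^F\in\D_\pi$, the previous case and Lemma~\ref{sub}(d) give $s(C_S(z))\le2$. As $U$ is submaximal in $C_S(z)$, we get $s(S)\le3$.

(c) The first assertion of (a) passes to normal subgroups. It also passes to quotients, because a minimal subgroup mapping onto an $r$-nilpotent $\pi$-group is again such a group. By Lemma~\ref{typeB}, $L$ therefore has no composition factor of type (B).

Put $D=D(L)$. By \eqref{fac}, the factors of the socle of $L/D$ have type (C). By (a), each has a $\pi$-subgroup that is not $r$-nilpotent. Lifting a product of two such subgroups would contradict $|A:C_A(X(U))|=t$. So $L/D$ is trivial, or almost simple with socle $S_0$. By (b) and Lemma~\ref{sub}(d), $s(L)\le4$.

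Suppose $s(L)=4$. Then $S_0$ has type $E_6$, and $L$ fixes each of its four classes. Let $\bar U\le S_0$ be a non-Hall maximal $\pi$-subgroup, so that $\bar Q=X(\bar U)$ has order $3^6$. If a $\pi$-subgroup $U\le L$ maps onto $\bar U$, then $X(U)$ is conjugate to $Q$ and meets $D$ in $Z(X(U))$. So either $S=E_6^\eps(q)$, or $r=3$ and $\bG$ is $\bE_7$ or $\bE_8$. We exclude the latter cases.

Put $R_0=R\cap D$. By the Frattini argument we can choose $U$ with $R_0\nor U$. Let $Z(X(U))=\langle z\rangle\le R_0$ and $C_\bG(z)=\bE\mathbf A$ as above. Then $[R_0,A]\le\langle z\rangle$, so $A$ centralizes $R_0$. Hence $X(U)\le C_L(R_0)\cap\bE$.

Let $L_1$ be the smallest normal subgroup of $C_L(R_0)$ whose image contains $S_0$. It is $R$-invariant, and it lies in $\bE$. Take a $\pi$-subgroup $U_1\le L_1$ mapping onto $\bar U$. Then $Q_1=X(U_1)$ is conjugate to $Q$ in $\bE$, so $Z(L_1)=\langle z\rangle$. In particular, $R$ centralizes $z$. The $3$-elements of $L_1\cap D$ lie in $R_0$, hence in $Z(L_1)$. So $Q_1$ is a Sylow $3$-subgroup of the preimage of $\bar Q$ in $L_1$.

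Since $R$ fixes the $S_0$-class of $\bar Q$, it fixes the $L_1$-class of $Q_1$. But $R$ is a Sylow $3$-subgroup of $C_S(z)$, so it induces a non-inner diagonal automorphism on $\bE^F$. This contradicts \eqref{three}.
\end{proof}

In the last two lemmas $\pi$ is finite and may contain $2$.

\begin{lem}\label{rank}
Apart from finitely many groups, a simple group $S\in\E_\pi$ with $|\pi\cap\pi(S)|\ge2$ is of Lie type, and its rank is bounded in terms of $\pi$.
\end{lem}

\begin{proof}
We use the description of Hall subgroups in \cite[Appendix 1]{Surv} and \cite{RV10}. If $S$ is alternating of degree $n>8$, then $(n-1)!$ is a $\pi$-number. If $S$ is classical of large rank $n$ in characteristic $p$, one of three things happens. Either a Sylow subgroup for some odd prime in $\pi\cap\pi(S)\setminus\{p\}$ is abelian; or a maximal parabolic subgroup is a $\pi$-group; or $2,3\in\pi$ and $\Sym_j\in\E_\pi$ for some $j\ge n/2-1$. Each condition bounds $n$.
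\end{proof}

\begin{lem}\label{bounded}
If $L$ is a subgroup of a simple group $S$ of Lie type, then $s(L)$ is bounded in terms of $\pi$ and the rank of $S$.
\end{lem}

\begin{proof}
By the Larsen--Pink theorem \cite{LP}, a finite linear group of bounded degree in characteristic $p$ has a normal subgroup of bounded index with a normal series of the following kind. The factors, from the bottom, are a $p$-group, an abelian $p'$-group, and a product of boundedly many simple groups of Lie type of bounded rank in characteristic $p$. By Lemma~\ref{sub}(d) it therefore suffices to bound $s(S)$. We use induction on the rank of the adjoint group $\bG$ with $S=O^{p'}(\bG^F)$, following the approach of \cite{LMS}.

Let $U=K\cap S$ be submaximal, with $K\le\Aut(S)$. The group $K$ acts on the $F$-stable closed subgroups of $\bG$. Suppose it fixes a proper $F$-stable parabolic or Levi subgroup $\mathbf P$. Then $U$ is submaximal in $N_S(\mathbf P)$, and there are boundedly many classes of these normalizers. Each has boundedly many nonabelian composition factors, of smaller rank or of bounded order. Induction and Lemma~\ref{sub}(d) bound the number of classes of such $U$.

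Suppose there is no such $\mathbf P$. Then $O_p(U)=1$ by the Borel--Tits theorem. There are only finitely many simple $\pi$-groups. So the Larsen--Pink theorem gives an abelian subgroup of bounded index in $U$. Hence $U$ has a characteristic abelian $p'$-subgroup $A$ of bounded index.

In the adjoint representation, $\bG$ is defined by fixed integer polynomials, and centralizers are linear sections of $\bG$. By B\'ezout's theorem, centralizers of subsets have boundedly many components. This applies to $\mathbf D=Z(C_\bG(A))\ge A$. The group $\mathbf D^\circ$ is a torus, since $C_\bG(A)^\circ$ is reductive. It is trivial, for otherwise we could take $\mathbf P=C_\bG(\mathbf D^\circ)$. Thus $|A|$ and $|U|$ are bounded.

By the centre theorem \cite{RC}, a subgroup that is not $\bG$-completely reducible lies in a proper parabolic subgroup fixed by all building automorphisms preserving its fixed-point complex. So $U$ is completely reducible, or equivalently strongly reductive \cite{BMR}. Strongly reductive subgroups of bounded order form boundedly many $\bG$-classes, uniformly in $p$ \cite[\S2]{LMS}. Finally, $N_\bG(U)$ has boundedly many components, and $|\bG^F:S|$ is bounded. By the Lang--Steinberg theorem each $\bG$-class contains boundedly many $S$-classes of subgroups of $S$.
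\end{proof}

\section{Proof of the main theorem}

We prove (a) in Steps 1--4 and (b) in Step 5. Let $2\notin\pi$, and use induction on $|G|$. Take a minimal normal subgroup $N$ of $G$, and put $x=k(G)-k(G/N)$. It suffices to prove
\begin{equation}\label{goal}
k(M)\le3^x\,k(MN/N).
\end{equation}
If $N\in\D_\pi$, this follows from Lemmas \ref{known}(b) and \ref{sub}(b). So let $N=S_1\times\dots\times S_m$, where $S_i\simeq S\in\E_\pi\setminus\D_\pi$. We use the notation of Lemma~\ref{upper}. Let $a\ge2$ be the number of $\Aut(S)$-orbits on the classes of maximal $\pi$-subgroups of $S$.

\step1 {\em Inequality \eqref{goal} holds if $s_{S_i}(L_i)\le3^{a-1}$ for all $i$.}

\medskip
Let $g$ be the number of $G$-classes of subgroups $K\cap N$, where $K$ is a maximal $\pi$-subgroup of $G$. The Hall class of $N$ is $G$-invariant. By Lemma~\ref{lower} it accounts for $k(G/N)$ classes of $G$, so $x\ge g-1$.

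For each of the $a-1$ non-Hall orbits and each $j=1,\dots,m$, take a maximal $\pi$-subgroup of $N$ with $j$ components in that orbit and all other components Hall. These subgroups are pairwise nonconjugate in $G$. Hence $x\ge m(a-1)$, and Lemma~\ref{upper} gives \eqref{goal}.

\step2 {\em Inequality \eqref{goal} holds unless $S=D_4(q)$ has type {\rm(A)} or $S=E_6^\eps(q)$ has type {\rm(C)}.}

\medskip
We check the condition of Step 1.

In type (O), $|S|_\pi=3^4\cdot5$ and $|\mathrm{Out}(S)|=2$. So we need only count maximal $\pi$-subgroups of $L_i$. A non-Hall one contains an element $y$ of order $5$. It has a normal Sylow $3$-subgroup of order at most $27$, which $y$ must centralize. By the Sylow theorems in $L_i$ and $C_{L_i}(y)$, there is at most one such class. Thus $s_{S_i}(L_i)\le2$.

In type (A), the diagram has at most two symmetries, and they fix the empty set. So there are at most $2a-1$ elliptic sets. Lemma~\ref{typeA} gives $s_{S_i}(L_i)\le2a-1\le3^{a-1}$.

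In type (B), Lemma~\ref{typeB} gives $s(L_i)\le2^d=2^{a-1}$. In type (C), Lemma~\ref{typeC} gives $s_{S_i}(L_i)\le3$.

\step3 {\em Inequality \eqref{goal} holds if $S=D_4(q)$ has type {\rm(A)}.}

\medskip
Here $p=3$. The elliptic sets are the empty set and the three sets of type $A_2$. There are three more triality-invariant sets, so $s_{S_i}(L_i)\le7$. As $7<3^2$, it suffices to show that $g-1\ge2m$. We find, for each $j\ge1$, two $G$-classes of subgroups $K\cap N$ with exactly $j$ non-Hall components.

We may assume that $G$ is transitive on the maximal $\pi$-subgroups of $N$ with $j$ non-Hall components. Fix a set $\Omega$ of $j$ indices, with stabilizer $G_\Omega$. A Sylow $3$-subgroup of $G_\Omega/N$ is transitive on the $3^j$ classes whose non-Hall components are indexed by $\Omega$.

Let $\Pi$ be the set of all nodes. The class of $U_\Pi=T.3$ is $\Aut(S)$-invariant. This subgroup lies in no Hall subgroup, since $C_V(T)=1$. Let $Y\le N$ have components $U_\Pi$ on $\Omega$ and Hall components elsewhere. By the Frattini argument, $Y$ is normalized by a $3$-subgroup $P$ that covers a Sylow $3$-subgroup of $G_\Omega/N$.

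Take a maximal $\pi$-subgroup $K\ge YP$. The non-Hall components of $K\cap N$ are indexed by $\Omega$. Its class is fixed by $P$, so it is none of the $3^j$ classes above. This is the second class required.

\step4 {\em Inequality \eqref{goal} holds if $S=E_6^\eps(q)$ has type {\rm(C)}.}

\medskip
By Lemma~\ref{typeC}, $|\Lambda_i|\le4$. The classes of maximal $\pi$-subgroups of $N$ form a set $\Theta=\{0,1,2,3\}^m$, where $0$ is the Hall class. The {\em weight} of an element of $\Theta$ is its number of nonzero entries. Let $C$ be the kernel of the action of $G$ on $\Theta$, so that $G/C\le\Sym_3\wr\Sym_m$.

Suppose $C/N\notin\D_\pi$. By Lemma~\ref{known}(a), no stabilizer in $G/N$ of a point of $\Theta$ lies in $\D_\pi$. Lemma~\ref{lower} then gives $x\ge2m$, and \eqref{goal} follows from $|\Lambda|\le4^m$.

So let $C/N\in\D_\pi$. Let $\Delta$ be the intersection of $G/C$ with the subgroup $3^m$ of the base group, and put $|\Delta|=3^\delta$. It is a normal $\pi$-subgroup of $G/C$, so $\Delta\le HC/C$. By Lemma~\ref{known}(a,b), $(M\cap C)/L\in\D_\pi$. Hence, by Lemma~\ref{sub}(b), the image in $G/C$ of every maximal $\pi$-subgroup $\bar K$ of $M/L$ contains $\Delta$.

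We claim that $\bar K$ has at most $4^m2^{-\delta}$ orbits on $\Lambda$. This is clear if $\delta=0$. Otherwise $\Delta$ acts nontrivially on every coordinate, since $G$ is transitive on the $S_i$. By Lemma~\ref{typeC}(a,b), each non-Hall class in $\Lambda_i$ determines a non-Hall class of maximal $\pi$-subgroups of $S_i$. If there are any such classes in $\Lambda_i$, this map is onto by equivariance, hence bijective. Thus $\Lambda$ embeds $M$-equivariantly in $\Theta$. The group $\Delta$ projects onto some set of $\delta$ coordinates. So every $\Delta$-orbit has a point with entries $0$ or $1$ on those coordinates. This gives at most $2^\delta4^{m-\delta}$ orbits, as claimed.

Let $j\ge0$ be the largest weight on whose elements $G$ is transitive. Then
$$x\ge j+2(m-j)=2m-j.$$
Transitivity implies that $3^j$ divides $|G/C|$. Since $(m!)_3\le3^{m/2}$, we get $\delta\ge j-m/2$. Finally, $j\le m$ and $3/2<9/2^{5/2}$, so
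$$4^m2^{-\delta}\le2^{5m/2-j}\le3^{2m-j}\le3^x.$$
Lemma~\ref{upper} gives \eqref{goal}. Part (a) is proved.

\step5 {\em Part {\rm(b)} holds.}

\medskip
Let $\pi$ be finite; we may assume $|\pi|\ge2$. By Lemmas \ref{known}(b) and \ref{sub}(b), we may also assume $D(G)=1$ and $G\ne1$. Then the socle $N=S_1\times\dots\times S_m$ of $G$ is a product of simple groups outside $\D_\pi$. Let $P\le\Sym_m$ be the group induced on the factors. By the Schreier property and the inequality $|P|_2<2^m$, the group $G$ has at most $2m$ nonabelian composition factors.

By Lemmas \ref{rank} and \ref{bounded}, there is $b=b(\pi)$ such that $s(L)\le b$ for all subgroups $L$ of simple groups in $\E_\pi\setminus\D_\pi$. Apply Lemma~\ref{upper} along a chief series of $G$. Chief factors in $\D_\pi$ contribute nothing, by Lemmas \ref{known}(b) and \ref{sub}(b). We obtain $k(M)\le b^{2m}$.

By Lemma~\ref{known}(d), some Hall subgroup $V$ of $N$ has a $G$-invariant $N$-class. Each $S_i$ has a maximal $\pi$-subgroup that is not conjugate to $V\cap S_i$. So for every set $\Omega$ of indices, some maximal $\pi$-subgroup of $N$ has components conjugate to those of $V$ exactly on $\Omega$. By Lemma~\ref{lower}, $k(G)$ is at least the number of orbits of $P$ on subsets.

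As $P\in\E_\pi$, Lemma~\ref{rank} bounds the degrees of its alternating composition factors. Babai and Pyber \cite{BP} proved that such a permutation group has at least $2^{\gamma m}$ orbits on subsets, where $\gamma>0$ depends only on that bound. Hence $k(M)\le k(G)^c$ with $c=2\gamma^{-1}\log_2b$. \qed

\section{Proof of Theorem \ref{sharp}}

(a) The case $k=1$ is trivial. Put $m=k-1\ge1$, and choose primes $p>\max(m,3)$ and $t>p+1$. Let $\pi=\{p,t\}$, $q=p^{t-1}$ and $S=\PSL_{p+1}(q)$. A Borel subgroup has index congruent to $(p+1)!$ modulo $t$. So it contains a Hall subgroup, and $S$ satisfies the conditions of type (A).

The elliptic sets correspond to the compositions $(1,\dots,1)$, $(p,1)$ and $(1,p)$ of $p+1$. By Lemma~\ref{typeA}, $k(S)=3$, and the graph involution $\iota$ interchanges the two non-Hall classes. Put $G=S\langle\iota\rangle\wr\Sym_m$ and $M=S^m$. Then $G/M$ is a $\pi'$-group. So $M$ contains a Hall subgroup of $G$, and $k(M)=3^m$, while $k(G)=m+1$.

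\medskip
(b) Let $q=41$, let $\bG$ be adjoint of type $D_4$, and let $M=\bG^F$ be the split form over $\mathbb F_q$. Let $G=M\langle\theta\rangle$, where $\theta$ is a triality automorphism of order $3$. All $\pi$-subgroups of $G$ lie in $M$.

A split connected reductive group with degrees $d_i$ has $q^\nu\prod_i\frac{q^{d_i}-1}{d_i(q-1)}$ split maximal tori, where $\nu$ is the number of positive roots. This number is prime to $10$. So the solvable normalizer in $M$ of such a torus contains a Hall subgroup of $M$. The torus itself contains a Sylow $5$-subgroup.

If a $\pi$-subgroup $U$ is $2$-nilpotent, a Sylow $2$-subgroup of $U$ normalizes one of the split maximal tori of $C_\bG(O_5(U))^\circ$, since their number is odd. Thus the $2$-nilpotent maximal $\pi$-subgroups form one class. The $\pi$-subgroups of $\PGL_2(q)$ are cyclic or dihedral, so the same argument gives $\PGL_2(q)\in\D_\pi$.

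Let $U$ be a $\pi$-subgroup that is not $2$-nilpotent, with Sylow $5$-subgroup $A$. As in Lemma~\ref{typeC}, $X(U)=[O_2(U),A]\ne1$ is the smallest normal subgroup with $2$-nilpotent quotient. Lift $X(U)A$ to a subgroup $B=XA$ of the spin group with $X=[X,A]$. Consider its three orthogonal modules $V_1,V_2,V_3$ of dimension $8$. By It\^o's theorem, an irreducible submodule $W$ on which $X$ acts nontrivially has dimension $4$, $5$ or $8$.

Suppose $\dim W=8$. Solvable transitive groups of degrees $2$, $4$ and $8$ have order prime to $5$. So $B$, which is generated by $5$-elements, is primitive on $W$. The image of $X=[X,A]$ is then extraspecial, of order $2^{1+4j}$. It is irreducible on $W$, whence $8=4^j$, a contradiction.

Suppose $\dim W=4$. Then $W$ is degenerate, by It\^o's theorem applied to the two factors of $\SO_4$. So it is totally singular, and $B$ lies in a Levi subgroup $\GL_4$. On another $V_i$ this Levi subgroup acts as $\SO_6\times\SO_2$, and there dimension $4$ is impossible.

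Thus $\dim W=5$ occurs in some $V_i$. Such a $W$ is nondegenerate, and $X$ has five distinct weights on it, permuted by $A$. The weights are real, because their number is odd and $W$ is self-dual. So $X$ acts as the group $2^4$ of even sign changes on five isometric orthogonal lines. It acts trivially on $W^\perp$. In the spin group, $X\simeq2^{1+4}$ has the kernel of $V_i$ as its centre, so $X(U)$ determines $i$.

For each $i$ these subgroups $X(U)$ exist. They form one $M$-class, by Witt's theorem and rescaling by a similarity. Their normalizer in $M$ is $(2^4{:}\Sym_5)\times\PGL_2(q)$. It has one class of maximal $\pi$-subgroups that are not $2$-nilpotent, namely $2^4{:}(5{:}4)$ times a Hall subgroup of $\PGL_2(q)$. These are maximal in $M$, since $U\le U'$ implies $X(U)\le X(U')$ and both have order $16$.

Hence $k(M)=4$. Triality permutes the three non-Hall classes cyclically, so $k(G)=2$. \qed

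\begin{thebibliography}{99}
\bibitem{BP} Babai L., Pyber L.: Permutation groups without exponentially many orbits on the power set. J. Combin. Theory Ser. A 66, 160--168 (1994).
\bibitem{BMR} Bate M., Martin B., R\"ohrle G.: A geometric approach to complete reducibility. Invent. Math. 161, 177--218 (2005).
\bibitem{Bor} Borovik A.V.: The structure of finite subgroups of simple algebraic groups. Algebra and Logic 28, 163--182 (1989).
\bibitem{CLSS} Cohen A.M., Liebeck M.W., Saxl J., Seitz G.M.: The local maximal subgroups of exceptional groups of Lie type, finite and algebraic. Proc. London Math. Soc. 64, 21--48 (1992).
\bibitem{GLS} Gorenstein D., Lyons R., Solomon R.: The classification of the finite simple groups, Number 3. Amer. Math. Soc. (1998).
\bibitem{Gri} Griess R.L.: Elementary abelian $p$-subgroups of algebraic groups. Geom. Dedicata 39, 253--305 (1991).
\bibitem{Gr86} Gross F.: On a conjecture of Philip Hall. Proc. London Math. Soc. 52, 464--494 (1986).
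\bibitem{Gr87} Gross F.: Conjugacy of odd order Hall subgroups. Bull. London Math. Soc. 19, 311--319 (1987).
\bibitem{GR} Guo W., Revin D.O.: When is the search of relatively maximal subgroups reduced to quotients? arXiv:2110.15638.
\bibitem{GRV} Guo W., Revin D.O., Vdovin E.P.: The reduction theorem for relatively maximal subgroups. arXiv:1808.10107.
\bibitem{Hall} Hall P.: Theorems like Sylow's. Proc. London Math. Soc. 6, 286--304 (1956).
\bibitem{Isa} Isaacs I.M.: Character theory of finite groups. Academic Press (1976).
\bibitem{LP} Larsen M.J., Pink R.: Finite subgroups of algebraic groups. J. Amer. Math. Soc. 24, 1105--1158 (2011).
\bibitem{LMS} Liebeck M.W., Martin B.M.S., Shalev A.: On conjugacy classes of maximal subgroups of finite simple groups, and a related zeta function. Duke Math. J. 128, 541--557 (2005).
\bibitem{LS98} Liebeck M.W., Seitz G.M.: On the subgroup structure of exceptional groups of Lie type. Trans. Amer. Math. Soc. 350, 3409--3482 (1998).
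\bibitem{LS04} Liebeck M.W., Seitz G.M.: The maximal subgroups of positive dimension in exceptional algebraic groups. Mem. Amer. Math. Soc. 169, no. 802 (2004).
\bibitem{Man} Manzaeva N.Ch.: Heritability of the property $\D_\pi$ by overgroups of $\pi$-Hall subgroups in the case where $2\in\pi$. Algebra and Logic 53, 17--28 (2014).
\bibitem{MRV} Manzaeva N.Ch., Revin D.O., Vdovin E.P.: The Hall property $\D_\pi$ is inherited by overgroups of $\pi$-Hall subgroups. arXiv:1808.03536.
\bibitem{Kour} Mazurov V.D., Khukhro E.I. (Eds.): The Kourovka notebook. 17th edition, Novosibirsk (2010).
\bibitem{RC} Ramos-Cuevas C.: The center conjecture for thick spherical buildings. Geom. Dedicata 166, 349--407 (2013).
\bibitem{RSV} Revin D., Skresanov S., Vasil'ev A.: The proper definition and Wielandt--Hartley's theorem for submaximal $\mathfrak X$-subgroups. arXiv:1910.09785.
\bibitem{RV06} Revin D.O., Vdovin E.P.: Hall subgroups of finite groups. Contemp. Math. 402, 229--265 (2006).
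\bibitem{RV10} Revin D.O., Vdovin E.P.: On the number of classes of conjugate Hall subgroups in finite simple groups. arXiv:0912.1922.
\bibitem{RV14} Revin D.O., Vdovin E.P.: Frattini argument for Hall subgroups. J. Algebra 414, 95--104 (2014).
\bibitem{VMR} Vdovin E.P., Manzaeva N.Ch., Revin D.O.: On the heritability of the property $\D_\pi$ by subgroups. Proc. Steklov Inst. Math. 279, 130--138 (2012).
\bibitem{VR02} Vdovin E.P., Revin D.O.: Hall subgroups of odd order in finite groups. Algebra and Logic 41, 8--29 (2002).
\bibitem{Surv} Vdovin E.P., Revin D.O.: Theorems of Sylow type. Russian Math. Surveys 66, 829--870 (2011).
\bibitem{Wie} Wielandt H.: Zusammengesetzte Gruppen: H\"olders Programm heute. Proc. Sympos. Pure Math. 37, 161--173 (1980).
\end{thebibliography}

\end{document}
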